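\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DHL}{\mathrm{DHL}}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Solutions of $\phi(n)=\phi(n+k)$ with $k$ in a given residue class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ford proved that $\phi(n)=\phi(n+k)$ has infinitely many solutions whenever
$442720643463713815200\mid k$. We prove the same for all multiples of $6uvw$,
where suitable $u,v,w$ can be found in every sufficiently long arithmetic
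progression. It follows that in every residue class containing a multiple of
$6$, the equation has infinitely many solutions for a positive proportion of
$k$. We also halve Ford's constant. The main tools are the Maynard--Tao sieve
and the bound of Duke, Friedlander and Iwaniec for Kloosterman fractions.
\end{abstract}

\maketitle

\section{Introduction}

We study the positive integers $k$ for which Euler's function satisfies
\begin{equation}\label{eq:main}
\phi(n)=\phi(n+k)
\end{equation}
infinitely often. The notation is that of Ford \cite{Ford}.

\smallskip
\noindent\textbf{Hypothesis $\cS_k$.} There are infinitely many solutions $n$
of \eqref{eq:main}.
\smallskip

Schinzel \cite{Schinzel} conjectured $\cS_k$ for all $k$, and the case $k=1$
goes back to Erd\H os \cite{Erdos}. The known cases come from pairs of primes.

\smallskip
\noindent\textbf{Hypothesis $\sP(a,b)$.} The numbers $ar+1$ and $br+1$ are
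simultaneously prime for infinitely many $r$.
\smallskip

For $a<b$, let $a'/b'$ be the fraction $a/b$ in lowest terms, and put
\[
\kappa(a,b)=(b'-a')\prod_{p\mid a'b'}p .
\]
The next lemma is the construction of Graham, Holt and Pomerance \cite{GHP},
in the form given to it by Ford.

\begin{lem}[{\cite[Lemma 3]{Ford}}]\label{lem:PS}
If $\sP(a,b)$ holds and $\kappa(a,b)\mid k$, then $\cS_k$ holds.
\end{lem}

Let $\DHL^*(s;2)$ be the assertion that among any $s$ linear forms making up
an admissible family, some two are simultaneously prime infinitely often. The
work of Maynard \cite{Maynard}, Tao and Polymath \cite{Polymath} gives
$\DHL^*(50;2)$; see \cite[Lemma 2]{Ford}. From this, Ford
\cite[Theorem 1]{Ford} deduced $\cS_k$ for all multiples of
\[
k_0=442720643463713815200,
\]
and for all multiples of an unspecified even $\ell\le3570$. Weaker statements
were found independently by Kim \cite{Kim}. Ford also obtained all multiples of
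$30$ from the Elliott--Halberstam conjecture, and all multiples of $6$ from the
unproved assertion $\DHL^*(4;2)$.

These arguments have a local limitation. For a prime $p\le s$, applying
$\DHL^*(s;2)$ in this way never gives a $k$ that is known to be coprime to $p$
(Remark 1 below). For example, they give no $k$ coprime to $5$ unless $s\le4$.
Our main theorem removes this limitation unconditionally, at all primes $p\ge5$
simultaneously, and it needs only the first powers of $2$ and $3$.

\begin{thm}\label{thm:main}
There is an absolute constant $T$ for which the following hold.
\begin{itemize}
\item[(a)] Every increasing $T$-term arithmetic progression of positive
integers has distinct terms $u,v,w$ such that $\cS_k$ holds whenever
$6uvw\mid k$. In particular, for all $A,D\ge1$, $\cS_k$ holds for every
multiple of $6A(A+D)\cdots(A+(T-1)D)$.
\item[(b)] For every $q\ge2$ there are distinct primes $p_1,p_2,p_3\ll\log q$,
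none dividing $q$, such that $\cS_k$ holds whenever $6p_1p_2p_3\mid k$.
Consequently, every residue class modulo $q$ that contains a multiple of $6$
has an infinite subprogression, of relative density $\gg(\log q)^{-3}$, on
which $\cS_k$ always holds.
\end{itemize}
The implied constants are absolute.
\end{thm}

Ford's constant $k_0$ gives a positive proportion of $k$ in each class that
contains a multiple of $k_0$. Part (b) replaces $k_0$ by $6$ in this statement.
The classes it reaches are exactly those that Ford's conditional theorem
reaches under $\DHL^*(4;2)$, and they appear to be all that sieve methods can
reach through Lemma \ref{lem:PS} (Remark 2). A result on residue classes for
the different equation $\phi(a)-\phi(b)=d$ is due to Ford and Konyagin
\cite{FK}.

In place of $\DHL^*(4;2)$ we use a statement about four large sets of forms.

\begin{lem}\label{lem:four}
There is an absolute constant $K$ with the following property. If
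$\cA_1,\dots,\cA_4$ are disjoint sets of $K$ positive integers each, then
$\sP(a,b)$ holds for some $a$ and $b$ lying in different sets.
\end{lem}

For the forms $n+h$, results of this type were proved by Banks, Freiberg and
Maynard \cite{BFM} with nine sets, by Pintz \cite{Pintz} with five, and by
Merikoski \cite{Merikoski} with four. Li and Ma \cite{LM} recently applied
Merikoski's result to de Polignac numbers. We need forms with different leading
coefficients, so we give a complete proof in Appendix A. Merikoski bounds the
number of prime pairs by Chen's sieve. We instead show that a sieve majorant
for the number of primes in each set has small variance.

We can also lower $k_0$ itself.

\begin{thm}\label{thm:explicit}
Let $s\ge4$ and assume $\DHL^*(s;2)$. Then $\cS_k$ holds whenever $k$ is
divisible by $\frac12\lcm[1,2,\dots,s-2]$ and by every prime $p\le s$. In
particular, $\cS_k$ holds unconditionally for all multiples of
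\[
k_0/2=221360321731856907600 .
\]
\end{thm}

For the forms $n+h$, Stadlmann \cite{Stadlmann} has replaced $50$ by $49$, and
values including $40$ and $35$ have since been reported; see
\cite[Section 1]{LM}. We do not use these results. If the last two extend to
general forms, then Theorem \ref{thm:explicit} gives the moduli
$2671465728531600$ and $72201776446800$. Each is half of what the set
$\{1,\dots,s\}$ gives in Ford's argument.

We do not prove Schinzel's conjecture. In particular, $\cS_1$, $\cS_2$ and
$\cS_6$ remain open, and we do not lower the bound $3570$.

\section{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:PS}]
We recall the short argument. Write $k=(b'-a')g$, so that every prime factor of
$a'b'$ divides $g$. By $\sP(a,b)$, there are infinitely many $r>g$ with $a'r+1$
and $b'r+1$ prime. The numbers $a'g(b'r+1)$ and $b'g(a'r+1)$ differ by $k$, and
each has totient $a'b'\phi(g)r$.
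\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $K$ from Lemma \ref{lem:four} and let $T=96K$. Write the progression as
$u_t=A+tD$ for $0\le t<T$, and put
\[
\cA_i=\{\,i\,u_{6h}:(i-1)K\le h<iK\,\}\qquad(1\le i\le4).
\]
For $i<j$, every element of $\cA_i$ is smaller than every element of $\cA_j$.
Lemma \ref{lem:four} therefore gives $i<j$ and multiples $t<t'<24K$ of $6$ such
that $\sP(iu_t,ju_{t'})$ holds. Since $j-i$ divides $6$, the number
\[
t''=\frac{jt'-it}{j-i}=t'+\frac{i(t'-t)}{j-i}
\]
is an integer, and $t'<t''\le4t'<T$. Put $u=u_t$, $v=u_{t'}$ and $w=u_{t''}$.
If $i_0/j_0$ is $i/j$ in lowest terms, then
\[
j_0v-i_0u=(j_0-i_0)w .
\]
So the reduced form $a'/b'$ of $iu/(jv)$ satisfies $a'\mid i_0u$, $b'\mid j_0v$
and $b'-a'\mid(j_0-i_0)w$. Hence
\[
\kappa(iu,jv)\mid\kappa(i,j)\,uvw .
\]
We have $\kappa(1,2)=\kappa(2,4)=2$, and $\kappa(i,j)=6$ for the other four
pairs. Part (a) now follows from Lemma \ref{lem:PS}.

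For (b) we use the theorem of Green and Tao \cite[Theorem 1.2]{GT} that a set
of primes of positive upper relative density contains arbitrarily long
arithmetic progressions. It implies that, for all large $N$, any set consisting
of at least half of the primes in $(N,2N]$ contains a $T$-term progression.
Otherwise, take counterexamples along a sequence with $N_{h+1}\ge4N_h$. Their
union has positive upper relative density, so it contains a $(T+1)$-term
progression. From the second term onward, consecutive terms have ratio less
than $2$. The last $T$ terms therefore lie in a single counterexample, which is
a contradiction.

Now let $N=\max(N_0,4\log q)$, where $N_0$ is a large absolute constant. The
interval $(N,2N]$ contains at least $N/(2\log N)$ primes, and at most
$\log q/\log N\le N/(4\log N)$ of them divide $q$. The others contain a
$T$-term progression, and (a) supplies $p_1,p_2,p_3$.

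Put $\ell=6p_1p_2p_3$. If the class $c\bmod q$ contains a multiple of $6$, then
$(\ell,q)=(6,q)$ divides $c$. The multiples of $\ell$ in this class then form a
subprogression of relative density at least $1/\ell$.
\end{proof}

\textbf{Remark 1.}
Let $p$ be prime. Any $p$ distinct positive integers include a pair with
$p\mid\kappa(a,b)$. Indeed, if two of them have different $p$-adic valuations,
then $p\mid a'b'$. Otherwise two of them are congruent modulo $p$ after the
common power of $p$ is removed, and then $p\mid b'-a'$. When $s\ge p$, the pair
supplied by $\DHL^*(s;2)$ may always be of this kind. So no choice of $s\ge5$
forms in Ford's argument yields Theorem \ref{thm:main} (b).

\medskip

\textbf{Remark 2.}
If a residue class contains no multiple of $6$, then either all its members are
odd or none is divisible by $3$. Lemma \ref{lem:PS} never applies in the first
case, because $\kappa(a,b)$ is even. In the second case it requires
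$3\nmid\kappa(a,b)$. Then $a$ and $b$ are incongruent modulo $3$ after their
factors of $3$ are removed, so the usable pairs form a bipartite graph. This is
the situation in which the parity obstruction, discussed heuristically in
\cite{Polymath}, is expected to defeat sieve methods.

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Multiply the $s$ numbers
\[
1,\ \frac21,\ \frac32,\ \dots,\ \frac{s}{s-1}
\]
by $(s-1)!$ to obtain distinct integers $a_1,\dots,a_s$. The forms $a_ir+1$ are
admissible, so $\sP(a,b)$ holds for two of these integers $a<b$. Every prime
factor of $a'b'$ is at most $s$.

If one of the two chosen fractions is $1$, then $b'-a'=1$. Otherwise
\[
\frac ba=\frac{(m+1)n}{m(n+1)}\qquad\text{with }1\le m<n\le s-1,
\]
and $b'-a'$ divides $n-m$. When $n-m$ is even, the displayed numerator and
denominator are both even, so $b'-a'$ divides $(n-m)/2$. In every case $b'-a'$
divides $\frac12\lcm[1,\dots,s-2]$. Since $b'-a'$ is coprime to $a'b'$, we get
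$\kappa(a,b)\mid k$, and Lemma \ref{lem:PS} applies.

For $s=50$, note that $\lcm[1,\dots,48]=k_0$ and that $k_0/2$ is divisible by
every prime up to $50$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:four}}

We construct a probability measure under which each of the four sets produces a
prime with probability greater than $1/4$. The measure is a dyadic version of
the Maynard--Tao weight \cite{Maynard}, and the main terms are evaluated by the
Fourier method of \cite{GT,Polymath}. To pass $1/4$ we need the variance of a
sieve of level slightly above $x^{1/2}$. Kloosterman sums were used for such a
variance, in short intervals, by Matom\"aki \cite{Matomaki}.

\subsection{The weights}
Fix smooth, compactly supported functions $G,\Phi:\mathbb R\to[0,1]$ with
\begin{gather*}
G(0)=1,\qquad G(t)=0\ \ (t\ge0.251),\qquad C:=\int_0^\infty G'(t)^2\,dt<3.99,\\
\Phi(t)=1\ \ (0\le t\le\tfrac12),\qquad\Phi(t)=0\ \ (t\ge1).
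\end{gather*}
Such a $G$ is obtained by smoothing $\max(0,1-t/0.251)$ on $[0,\infty)$,
because $1/0.251<3.99$. Put $\gamma=\int_0^\infty\Phi'(t)^2\,dt$. Also fix a
smooth $\psi\ge0$, supported in $[1,2]$, with integral $1$.

Let $\rho=10^{-4}$, and let $\eps\in(0,\rho/4)$ be a small absolute constant,
to be chosen later. For an integer $J$ and $1\le j\le J$, define
\[
\tau_j=\eps2^{-j},\quad\Phi_j(t)=\Phi(t/\tau_j),\quad
Z=\sum_{j\le J}\frac1{\tau_j},\quad
K=\Big\lfloor\frac{\eps\rho Z}{8J}\Big\rfloor,\quad\beta=\frac{J^2}{\gamma Z}.
\]
Since $Z\ge2^J$, we have $K\beta\sim\eps\rho J/(8\gamma)$ as $J\to\infty$. Fix
$J$, in terms of $\eps$ only, so that
\begin{equation}\label{eq:Delta}
\Delta:=K\beta\ge\eps^{-1}4^{2/\eps}.
\end{equation}

Let $a_1,\dots,a_{4K}$ be the elements of the four sets, and let $x\to\infty$.
The constants implied in $O(\eps)$, $O(\eps^2)$ and $O(\sqrt\eps)$ are
absolute. Estimates involving $x$ may depend on $\eps$ and the $a_i$. Put
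\[
y=\log\log\log x,\quad W=\prod_{p\le y}p,\quad B=\frac{\phi(W)}W\log x,\quad
L_i=L_i(r)=a_iWr+1 .
\]
For large $x$, every prime factor of an $a_i$, or of a nonzero difference
$a_i-a_{i'}$, divides $W$. So the $L_i(r)$ are coprime to $W$ and to one
another, and each prime $p>y$ divides $L_i(r)$ for exactly one class
$r\bmod p$.

Write $\lambda_F(n)=\sum_{d\mid n}\mu(d)F(\log d/\log x)$. Let $\cJ$ be the set
of $\bj\in\{1,\dots,J\}^{4K}$ with $\sum_i\tau_{j_i}\le\rho$, and define
\[
f(r)=\sum_{\bj\in\cJ}\prod_{i=1}^{4K}\lambda_{\Phi_{j_i}}(L_i),\qquad
\theta_i=\lambda_G(L_i)^2,\qquad\omega_i=\#\{p\le x^\eps:p\mid L_i\}.
\]
Finally, put $S(h)=\sum_r\psi(r/x)f(r)^2h(r)$. We use $\EE$ and $\PP$ for the
probability measure given by $\EE h=S(h)/S(1)$.

\begin{lem}\label{lem:moments}
For large $x$ we have $S(1)>0$ and, for all $i\ne i'$,
\begin{align*}
\PP(L_i\text{ is prime})&=(1+O(\eps))\beta,&
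\EE\,\theta_i&=(1+O(\eps))C\beta,\\
\EE\,\theta_i\theta_{i'}&=(1+O(\eps))C^2\beta^2,&
\EE\,\theta_i\omega_i&=O(\eps)\beta .
\end{align*}
\end{lem}

\begin{proof}[Deduction of Lemma \ref{lem:four}]
Let $\theta_i^*=\theta_i$ if $\omega_i=0$, and $\theta_i^*=0$ otherwise. Then
\[
\theta_i-\theta_i\omega_i\le\theta_i^*\le\theta_i .
\]
On the support of the measure we have $x<L_i<x^2$. Hence $\theta_i^*=1$ when
$L_i$ is prime. Also $L_i$ has at most $2/\eps$ prime factors when
$\omega_i=0$, so $\theta_i^*\le4^{2/\eps}\le\eps\Delta$ by \eqref{eq:Delta}.

Fix one of the four sets. Let $X$ be the number of primes among its $K$ forms,
and let $Y$ be the sum of the corresponding $\theta_i^*$. Then $X\le Y$. Lemma
\ref{lem:moments} gives $\EE X=(1+O(\eps))\Delta$ and
$\EE Y=(1+O(\eps))C\Delta$. With $i,i'$ running over the chosen set, it also
gives
\[
\EE Y^2\le\sum_{i\ne i'}\EE\,\theta_i\theta_{i'}+\eps\Delta\,\EE Y
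\le(1+O(\eps))C^2\Delta^2 .
\]
Thus $\EE(Y-C\Delta)^2=O(\eps)\Delta^2$, and by the Cauchy--Schwarz inequality
\[
(1+O(\eps))\Delta=\EE X\le\EE\,(Y1_{X>0})
\le C\Delta\,\PP(X>0)+O(\sqrt\eps)\Delta .
\]
Since $C<3.99$, a sufficiently small absolute $\eps$ gives $\PP(X>0)>1/4$. This
choice also fixes $K$.

Four events of probability greater than $1/4$ cannot be disjoint. So for every
large $x$ there is an $r\in[x,2x]$ at which two forms from different sets are
prime. One pair of forms occurs for infinitely many $r$, which proves the
lemma.
\end{proof}

It remains to prove Lemma \ref{lem:moments}.

\subsection{Mean values}
Apply Fourier inversion to $e^tG(t)$ and $e^t\Phi(t)$, and rescale. This writes
each $F\in\{G,\Phi_1,\dots,\Phi_J\}$ as
\begin{equation}\label{eq:fourier}
F(t)=\int e^{-tz}\,dm_F(z),
\end{equation}
where $m_F$ is a complex measure with rapidly decreasing density on a vertical
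line. The line is $\Re z=1$ for $G$ and $\Re z=1/\tau_j$ for $\Phi_j$. Each
$m_F$ has total mass $F(0)=1$, and its total variation is bounded by an
absolute constant.

Let $\bF=(F_1,\dots,F_n)$ be a nonempty tuple of these functions. Write
$z_V=\sum_{s\in V}z_s$ and
\[
\lambda_{\bF}=\prod_{s}\lambda_{F_s},\quad
H(z_1,\dots,z_n)=\prod_{\emptyset\ne V\subseteq\{1,\dots,n\}}z_V^{(-1)^{|V|+1}},
\quad c(\bF)=\int H\prod_sdm_{F_s}(z_s).
\]
Define $c^*(\bF)$ in the same way, with the extra factor
\begin{equation}\label{eq:extra}
\int_0^\eps\prod_s(1-e^{-tz_s})\,\frac{dt}t
\end{equation}
in the integrand. The integrands grow at most polynomially, because
$\Re z_V\ge1$. We write $\langle h\rangle$ for the mean of a function $h(r)$ of
period $P=\prod_{y<p\le x}p$.

\begin{lem}\label{lem:mean}
Let $I\subseteq\{1,\dots,4K\}$, and let a tuple $\bF_i$ be given for each
$i\in I$. Then
\begin{equation}\label{eq:mean}
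\Big\langle\prod_{i\in I}\lambda_{\bF_i}(L_i)\Big\rangle
=B^{-|I|}\Big(\prod_{i\in I}c(\bF_i)+o(1)\Big).
\end{equation}
The same holds if the mean is taken only over those $r$ with $(L_{i_0},P)=1$,
for some $i_0\notin I$. If a factor $\omega_i$ with $i\in I$ is inserted on the
left of \eqref{eq:mean}, then $c(\bF_i)$ is replaced by $c^*(\bF_i)$.
\end{lem}

\begin{proof}
Expand the divisor sums, and let $D_i$ be the least common multiple of the
divisors attached to $L_i$. The conditions $D_i\mid L_i$ have density
$\prod_i1/D_i$ if $W$ and the $D_i$ are pairwise coprime, and are insoluble
otherwise. After we insert \eqref{eq:fourier}, the sum over the divisors
converges absolutely to $\prod_{p>y}E_p$, where
\[
E_p=1-\frac1p\sum_{i\in I}\sum_{V\ne\emptyset}(-1)^{|V|+1}p^{-z_{i,V}/\log x}.
\]
This product is at most $(\log x)^{O(1)}$ in modulus. By the rapid decay of the
measures, we may restrict all variables to $|z|\le\sqrt{\log x}$. We have
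\[
E_p=(1+O(p^{-2}))\prod_{i\in I}\prod_{V\ne\emptyset}
\big(1-p^{-1-z_{i,V}/\log x}\big)^{(-1)^{|V|+1}}.
\]
The simple pole of the zeta function at $1$ gives
\[
\prod_{p>y}\big(1-p^{-1-z/\log x}\big)=(1+o(1))\frac zB
\qquad(\Re z\ge1,\ z\ll\sqrt{\log x}).
\]
For each $i$ the exponents $(-1)^{|V|+1}$ sum to $1$. Hence
\[
\prod_{p>y}E_p=(1+o(1))B^{-|I|}\prod_{i\in I}H(z_{i,1},z_{i,2},\dots),
\]
and integration gives \eqref{eq:mean}. The restriction $(L_{i_0},P)=1$ replaces
$1/p$ by $1/(p-1)$ in $E_p$, and this change is absorbed by the factor
$1+O(p^{-2})$.

An additional condition $p\mid L_i$ replaces $E_p$ by
$p^{-1}\prod_s(1-p^{-z_{i,s}/\log x})$. So inserting $\omega_i$ multiplies the
integrand by
\[
\sum_{y<p\le x^\eps}\frac1{pE_p}\prod_s\big(1-p^{-z_{i,s}/\log x}\big).
\]
Here $E_p=1+O(1/y)$, and $|1-e^{-tz}|\le\min(2,t|z|)$ for $t\ge0$. By Mertens'
estimate for $\sum(\log p)/p$, the sum is $O(|z_{i,1}|)$ and converges
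pointwise to \eqref{eq:extra}. Dominated convergence completes the proof.
\end{proof}

\begin{lem}\label{lem:values}
Uniformly for $1\le j,j'\le J$,
\begin{gather*}
c(\Phi_j,\Phi_{j'})=1_{j=j'}\,\gamma/\tau_j,\\
c(\Phi_j,\Phi_{j'},G,G)=C+O(\eps^2),\qquad
c^*(\Phi_j,\Phi_{j'},G,G)=O(\eps^2).
\end{gather*}
\end{lem}

\begin{proof}
From
\[
H(z_1,z_2)=\frac{z_1z_2}{z_1+z_2}=\int_0^\infty z_1z_2e^{-t(z_1+z_2)}\,dt
\]
we get $c(F_1,F_2)=\int_0^\infty F_1'F_2'$. On $[0,\infty)$, the function
$\Phi_j'$ is supported in $[\tau_j/2,\tau_j]$. This gives the first formula.
It also shows that $c(G,G)=C$.

With four variables we have
\[
H(\zeta,\zeta',z_1,z_2)=H(z_1,z_2)\frac{R(\zeta)R(\zeta')}{R(\zeta+\zeta')},
\qquad R(\zeta)=\frac{\zeta(\zeta+z_1+z_2)}{(\zeta+z_1)(\zeta+z_2)}.
\]
The numerator and denominator of $R$ differ by $z_1z_2$. So
$|R(\zeta)^{\pm1}-1|\le\eps^2|z_1z_2|$ when $\Re\zeta\ge1/\eps$ and
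$\Re z_1=\Re z_2=1$. On the lines of integration, therefore,
\[
H(\zeta,\zeta',z_1,z_2)=H(z_1,z_2)\big(1+O(\eps^2)|z_1z_2|^3\big).
\]
Integrating gives the second formula. The third follows as well, since
\eqref{eq:extra} is at most $2\eps^2|z_1z_2|$ in modulus.
\end{proof}

\subsection{Divisors beyond $x^{1/2}$}
Write $e(t)=\exp(2\pi\sqrt{-1}\,t)$. A bar in the numerator of a fraction
denotes an inverse modulo the denominator. Duke, Friedlander and Iwaniec
\cite[Theorem 2]{DFI} proved that, for arbitrary complex coefficients, any
integer $a\ne0$ and any $\delta>0$,
\begin{equation}\label{eq:DFI}
\sum_{\substack{M<m\le2M,\ N<n\le2N\\(m,n)=1}}\alpha_m\alpha'_n\,
e\Big(\frac{a\overline m}n\Big)
\ll_\delta\|\alpha\|_2\|\alpha'\|_2(|a|+MN)^{3/8}(M+N)^{11/48+\delta}.
\end{equation}

\begin{lem}\label{lem:level}
Let $i\ne i'$, let $q\le x^{2\rho}$ be squarefree and coprime to $W$, and let
$b$ be an integer. Suppose that $\alpha_m,\alpha'_n\ll x^{o(1)}$ are supported
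on squarefree numbers up to $x^{0.502}$, and put
\[
h(r)=1_{r\equiv b\ (\mathrm{mod}\ q)}\sum_{m\mid L_i}\alpha_m
\sum_{n\mid L_{i'}}\alpha'_n .
\]
Then $\sum_r\psi(r/x)h(r)=x\langle h\rangle+O(x^{0.996})$.
\end{lem}

\begin{proof}
On the class $b\bmod q$, the number $(L_i,q)$ is constant. Write $m=m_0m_1$
with $m_0=(m,q)$, and absorb the sum over $m_0$ into the coefficient of $m_1$.
Do the same for $n$. The coefficients remain $\ll x^{o(1)}$, and we may now
suppose that $(mn,qW)=1$. Only coprime $m,n$ contribute.

Put $A=a_iW$ and $A'=a_{i'}W$. Both are $x^{o(1)}$ and coprime to $mn$. The
conditions on $r$ define one class $r_0\bmod qmn$, and Poisson summation gives
\[
\sum_{r\equiv r_0\ (\mathrm{mod}\ qmn)}\psi(r/x)=\frac x{qmn}
\sum_{\ell\in\mathbb Z}\widehat\psi\Big(\frac{\ell x}{qmn}\Big)
e\Big(\frac{\ell r_0}{qmn}\Big).
\]
The terms with $\ell=0$ add up to $x\langle h\rangle$. Split the others into
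$O(\log^2x)$ ranges $M<m\le2M$, $N<n\le2N$. By the decay of $\widehat\psi$, we
may discard those with $|\ell|>qMNx^{-0.999}$, at a total cost of $O(1)$.

The Chinese remainder theorem gives, modulo $1$,
\[
\frac{r_0}{qmn}\equiv\frac{b\,\overline{mn}}q-\frac{\overline{Aqn}}m
-\frac{\overline{A'qm}}n,\qquad
\frac1{Aqmn}\equiv\frac{\overline{mn}}{Aq}+\frac{\overline{Aqn}}m
+\frac{\overline{Aqm}}n .
\]
Adding these, we find that
\[
\frac{r_0}{qmn}\equiv\frac{(Ab+1)\overline{mn}}{Aq}-\frac1{Aqmn}
+\frac{(A'-A)\overline{AA'qm}}n\pmod1 .
\]
The first term on the right is constant once $m$ and $n$ are fixed modulo $Aq$,
which can be done in at most $(Aq)^2$ ways. The function
\[
g(m,n)=\frac{MN}{mn}\,\widehat\psi\Big(\frac{\ell x}{qmn}\Big)
e\Big(\frac{-\ell}{Aqmn}\Big)
\]
satisfies $\partial_m^s\partial_n^tg\ll M^{-s}N^{-t}$ for $s,t\in\{0,1\}$, so
partial summation removes it at bounded cost.

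Now apply \eqref{eq:DFI} in the variables $AA'qm$ and $n$, with
$a=\ell(A'-A)$. Here $0<|a|\le qMN$ for large $x$. Each range contributes
\begin{align*}
&\ll x^{o(1)}\cdot\frac x{qMN}\cdot\frac{qMN}{x^{0.999}}\cdot q^2\cdot
(MN)^{1/2}(qMN)^{3/8}\big(q(M+N)\big)^{11/48}\\
&\ll x^{0.001+o(1)}\,q^3\,(x^{0.502})^{95/48}\ll x^{0.9952}.
\end{align*}
Summing over the ranges proves the lemma.
\end{proof}

\subsection{Proof of Lemma \ref{lem:moments}}
By the definition of $\cJ$, expanding $f^2$ gives $O(x^{2\rho})$ terms. Each
nonzero term is a bounded multiple of the indicator of a class modulo some
squarefree $q\le x^{2\rho}$ coprime to $W$.

If $h$ is $1$, $\theta_i$ or $\theta_i\omega_i$, then $f^2h$ expands in the
same way into $O(x^{2\rho+0.502+\eps})$ indicators of residue classes. Each is
summed against $\psi(r/x)$ with error $O(1)$. If $h=\theta_i\theta_{i'}$, write
$\theta_i=\sum_{m\mid L_i}\alpha_m$, and similarly for $\theta_{i'}$. Here $m$
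is squarefree and at most $x^{0.502}$, and $\alpha_m\ll x^{o(1)}$ by the
divisor bound. So Lemma \ref{lem:level} applies to each term of $f^2$. In all
four cases,
\begin{equation}\label{eq:S}
S(h)=x\langle f^2h\rangle+O(x^{0.997}).
\end{equation}

Next let $h$ be the indicator that $L_i$ is prime. On its support
$\lambda_{\Phi_j}(L_i)=1$ for every $j$. We may therefore replace $f$ by the
function $f_i$ obtained by deleting the $i$-th factor from each product. A
nonzero term of $f_i^2$ with modulus $q$ confines $L_i$ to a reduced class
modulo $a_iWq$. The number of terms with a given $q$ is bounded by a constant
times a fixed power of the number of divisors of $q$. The Bombieri--Vinogradov
theorem, in its usual form with divisor weights, and partial summation give
\begin{equation}\label{eq:Sprime}
S(h)=(1+o(1))\frac xB\langle f_i^2\rangle'+O\big(x(\log x)^{-4K-1}\big),
\end{equation}
where $\langle\cdot\rangle'$ is the mean over those $r$ with $(L_i,P)=1$. Here
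we used $a_iW/\phi(a_iW)=W/\phi(W)$.

In each of the five cases, let $I_h$ be the set of indices occurring in $h$,
and put $s=|I_h|\le2$. By \eqref{eq:S}, \eqref{eq:Sprime} and Lemma
\ref{lem:mean},
\[
\frac{B^{4K}}xS(h)=o(1)+\sum_{\bj,\bj'\in\cJ}\ \prod_{l\in I_h}c_h(j_l,j'_l)
\prod_{l\notin I_h}c(\Phi_{j_l},\Phi_{j'_l}).
\]
The factor $c_h$ equals $1$ for the prime indicator. By Lemma
\ref{lem:values}, it equals $C+O(\eps^2)$ for $\theta_i$ and
$\theta_i\theta_{i'}$, and it is $O(\eps^2)$ for $\theta_i\omega_i$. The other
factors are nonnegative. As $\beta=J^2/(\gamma Z)$, it is enough to show that
\begin{equation}\label{eq:U}
1-\eps\le\frac1{J^{2s}(\gamma Z)^{4K-s}}\sum_{\bj,\bj'\in\cJ}\
\prod_{l\notin I_h}1_{j_l=j'_l}\frac{\gamma}{\tau_{j_l}}\le1 .
\end{equation}

The upper bound follows on dropping the conditions $\bj,\bj'\in\cJ$. For the
lower bound, choose the $j_l$ with $l\notin I_h$ independently, giving the
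value $j$ probability $1/(Z\tau_j)$. The expected value of
$\sum_{l\notin I_h}\tau_{j_l}$ is at most $4KJ/Z\le\eps\rho/2$. By Markov's
inequality, this sum is at most $\rho/2$ with probability at least $1-\eps$.
In that event all $J^{2s}$ choices of the remaining coordinates put both $\bj$
and $\bj'$ in $\cJ$, because every $\tau_j$ is less than $\rho/4$. This proves
\eqref{eq:U}, and with it Lemma \ref{lem:moments}. \qed

\end{document}
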